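# HEAVY TRAFFIC LIMIT FOR OPEN, CLOSED AND MIXED PRODUCT FORM NETWORKS

Claude

*Autonomous unpublished manuscript*

This paper studies multiclass queueing networks of BCMP and Kelly type, with open chains, closed chains or both. Stations may use any symmetric discipline, such as processor sharing or preemptive last in first out, with general service times. Exponential first in first out stations are also allowed. Routes are arbitrary, and the service times of a job at its symmetric stations may be dependent. Under heavy traffic and a nondegeneracy condition, the diffusion scaled queue length process converges to a reflected Brownian motion in a convex polyhedron, which need not be simple. The measure valued state of the network converges to a linear function of this process. The limit has explicit data that do not depend on the disciplines. Second moments suffice for a stationary start, and an additional logarithmic factor covers an empty start.

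**1. Introduction.** The networks of Baskett, Chandy, Muntz and Palacios [3] and Kelly [17] are standard models for systems in which several types of job share several resources. Their equilibrium distributions have a product form, for general service times and a large family of disciplines. Much less is known about their evolution in time. Under heavy load, one expects the queue lengths to behave like a reflected Brownian motion, and Brownian models for open multiclass networks were proposed in [12, 15]. Such models are not always valid in the presence of feedback [7], so limit theorems are needed to justify them.

Limit theorems for single class networks were proved in [24] for the open case and in [6] for the closed case. The framework of Bramson [4] and Williams [26] covers open multiclass networks under head-of-the-line disciplines. Two parts of the product form family lie outside this theory.

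The first consists of networks with symmetric stations. Diffusion limits are known for a single processor sharing (PS) queue [10, 11, 20], for a single multiclass PS station with feedback [9], and for a single preemptive last in first out (LIFO) queue [21, 22]. For general symmetric disciplines, Zwart [27] raises open questions already at one station. Moreover, subcritical LIFO networks can be unstable when Poisson arrivals are replaced by renewal arrivals [5]. This suggests that the usual approach through fluid models is not available for this class.

The second consists of closed and mixed multiclass networks. Their stationary distributions have been analyzed for large populations [1, 25], and diffusion limits exist for certain two-server networks [19]; see [13] for examples of irregular behavior. No diffusion limit appears to be known for general networks with several closed chains and several bottlenecks, even when all stations are exponential and first in first out (FIFO).

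The present paper proves one theorem that covers both parts. Each job carries an *itinerary*, which lists the stations it will visit and its service requirements there. Let $M_{ij}$ be the mean remaining work for bottleneck $i$ held by a job at bottleneck $j$ in equilibrium. Let $A$ be the matrix of loads that the closed chains place on the bottlenecks, and let $b$ be the vector of scaled closed populations. The scaled queue lengths converge to a process in the polyhedron $\{q\ge0:A'q=b\}$ of the form
$$Q^*(t)=Q^*(0)+X^*(t)+RY^*(t).$$
Here $R$ is the inverse of $M$ compressed to the kernel of $A'$, the Brownian motion $X^*$ has covariance $R+R'$, and $Y_j^*$ increases only when $Q_j^*=0$. For an open network, the polyhedron is the orthant and $R=M^{-1}$.

The proof can be outlined as follows. The state of each station is described by a counting measure whose atoms record further job attributes along with the progress of service, as in [11]. In equilibrium, the atoms are independent given the queue lengths. Bounded functionals of the state therefore concentrate, with error probabilities smaller than any power of the scaling parameter. Such bounds hold uniformly over the diffusion time horizon and survive a polynomial change of the initial law. This way of leaving equilibrium is familiar from hydrodynamic limits [18].

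The workload is not a bounded functional, and large jobs need a separate argument. Their total size changes by a sum over started itineraries minus a sum over finished itineraries. The first sum is a random walk forward in time, and the second is a random walk backward in time. This is a forward–backward decomposition in the spirit of [23]; the departure process of a symmetric queue was used to prove tightness in [20]. Together, the two estimates give state space collapse. The workload equation and the uniqueness theorem of Dai and Williams [8] then identify the limit.

The result has three main restrictions. External arrivals are Poisson. A nondegeneracy condition is imposed, and Section 3.4 shows that it cannot simply be removed. Finally, an empty start requires slightly more than two moments, so for a single PS queue started empty, the moment condition of [20] is weaker than the one used here.

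Section 2 defines the model and states the theorem, and Section 3 discusses special cases. Section 4 gives estimates in equilibrium, Section 5 proves state space collapse, and Section 6 completes the proof.

1.1. *Notation.* A prime denotes transposition, $\|\cdot\|$ is the Euclidean norm, and $e_j$ is the $j$th unit vector. The integral of $g$ against $\nu$ is written $\langle g,\nu\rangle$. Finite measures carry the weak topology and path spaces carry the Skorohod $J_1$-topology. Convergence in distribution is denoted by $\Rightarrow$. A sequence of processes is *C-tight* if it is tight and all its limit points are continuous. The letter $C$ denotes a constant that does not depend on $r$ and may change from line to line. The superscript $r$ is dropped within proofs when convenient.

**2. Product form networks.** This section defines a sequence of networks indexed by $r\in\mathbb N$, introduces the scaling and the assumptions, and states the main result.

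2.1. *Sequence of models.* There is a finite set $\mathcal J$ of stations and a finite set $\mathcal C$ of chains. Each chain is *open* or *closed*, and each station is *symmetric* or *exponential*.

An *itinerary* $x$ consists of a chain label and a list $(j_1,v_1),\dots,(j_n,v_n)$ of $n=n(x)\ge1$ visits, where $j_k\in\mathcal J$ and $v_k>0$. Each exponential station $j$ has a constant $h_j>0$, and $v_k=h_j$ whenever $j_k=j$. Define
$$V_j(x)=\sum_{k:\,j_k=j}v_k,\qquad |x|=\sum_k v_k,$$
and call $|x|$ the *size* of $x$. The itineraries of chain $c$ started after time zero form an i.i.d. sequence $x_{c,1},x_{c,2},\dots$ with law $\vartheta_c$. No independence is required within an itinerary.

Jobs of an open chain $c$ arrive in a Poisson process of rate $\lambda_c^r$ and leave on finishing their itineraries. A closed chain $c$ has $N_c^r$ jobs, each of which starts a new itinerary as soon as it finishes one. Irreducible Markovian routing in a closed chain takes this form after cutting each trajectory at its returns to a fixed class.

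When station $j$ holds $q$ jobs, they occupy positions $1,\dots,q$. The station works at total rate $s_j^r\varphi_j(q)$, where $\varphi_j(0)=0$, and gives the fraction $\gamma_j^r(l,q)$ of this effort to position $l$. A job that finds $q-1$ jobs there enters position $l$ with probability $\beta_j^r(l,q)$. The other jobs keep their relative order at arrivals and departures.

At a symmetric station, $\beta_j^r=\gamma_j^r$, and visit $k$ ends when it has received $v_k$ units of service. Examples are PS, preemptive LIFO and infinite server stations. At an exponential station, $\beta_j^r$ and $\gamma_j^r$ are arbitrary, and the visit in position $l$ ends at rate $s_j^r\varphi_j(q)\gamma_j^r(l,q)/h_j$. This includes FIFO stations with one or several servers. The disciplines may vary with $r$ in any way.

The *mark* of a job is $(x,k,a)$, where $x$ is its itinerary, $k$ is its current visit, and $a\in[0,v_k]$ is the service attained during that visit. At exponential stations, set $a=0$. A *configuration* $\xi$ is an ordered list of marks for each station. Write $q_j(\xi)$ for the length of list $j$, and $|\xi|=\sum_jq_j(\xi)$. The configuration at time $t$ is $\xi^r(t)$. The initial configuration and all primitive processes are mutually independent. An *event* is an external arrival, or the end of a visit together with the resulting move.

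Let $\mathcal Z_j^r(t)$ be the counting measure of the marks at station $j$, and let $Q_j^r(t)$ be its total mass. The remaining work of a job for station $i$ is
$$w_i(x,k,a)=\sum_{k'\ge k:\,j_{k'}=i}v_{k'}-a1_{\{j_k=i\}},$$
and the workload for station $i$ is $W_i^r(t)=\sum_j\langle w_i,\mathcal Z_j^r(t)\rangle$. Let $E_c^r(t)$ and $D_c^r(t)$ count the itineraries of chain $c$ started and finished during $(0,t]$.

2.2. *Product form measure and scaling.* Assign to each closed chain a constant $\lambda_c^r=\lambda_c>0$, which will turn out to be its limiting throughput. Define a measure $\nu_j^r$ on marks by
$$\langle g,\nu_j^r\rangle=\sum_c\lambda_c^r\int\sum_{k:\,j_k=j}\int_0^{v_k}g(x,k,a)\,da\,\vartheta_c(dx),\tag{2.1}$$
with $g(x,k,0)$ in place of $g(x,k,a)$ if $j$ is exponential. Its total mass is the load $\rho_j^r=\sum_c\lambda_c^r\langle V_j,\vartheta_c\rangle$. The *product form measure* on configurations is
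$$\mu^r=\bigotimes_{j\in\mathcal J}\ \sum_{q\ge0}\frac{(\nu_j^r)^{\otimes q}}{\prod_{i=1}^qs_j^r\varphi_j(i)}.\tag{2.2}$$
This measure may be infinite. Let $\mathcal X_K^r$ be the set of configurations with $|\xi|\le Kr$ that contain exactly $N_c^r$ jobs of each closed chain $c$. Let $\pi_K^r$ be the restriction of $\mu^r$ to $\mathcal X_K^r$, normalized to have mass one.

Diffusion scaling is indicated by a hat. Thus $\hat{\mathcal Z}_j^r(t)=r^{-1}\mathcal Z_j^r(r^2t)$, and likewise for other processes. Also set $\bar E_c^r(t)=r^{-2}E_c^r(r^2t)$.

2.3. *Asymptotic assumptions.* Assume that for all $c$, $j$ and $q\ge1$,
$$\langle n+|x|^2,\vartheta_c\rangle<\infty,\qquad 0<\varphi_j(q)\le Cq,\qquad\lambda_c^r\to\lambda_c>0,\qquad s_j^r\to1.\tag{2.3}$$
Define $\nu_j$ and $\rho_j$ using the limiting rates, and assume that every $\rho_j$ is positive. Assume that there is a nonempty set $\mathcal B\subset\mathcal J$ of *bottlenecks* such that
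$$\rho_j=1,\quad\varphi_j\le1,\quad\varphi_j(q)=1\text{ for all large }q,\quad r(\rho_j^r-s_j^r)\to\theta_j\in\mathbb R,\qquad j\in\mathcal B,\tag{2.4}$$
$$\rho_j<\liminf_{q\to\infty}\varphi_j(q),\qquad j\notin\mathcal B.\tag{2.5}$$
From now on, the vectors $Q^r,W^r,V,\rho^r,s^r$ and $\theta$ have coordinates in $\mathcal B$ only.

Put $u_c=\langle V,\vartheta_c\rangle$, and let $A$ be the matrix whose columns are $\lambda_cu_c$ for closed $c$. Assume that
$$\text{the columns of }A\text{ are linearly independent},\qquad N^r/r\to b=A'q^\circ\ \text{ for some }q^\circ\in(0,\infty)^{\mathcal B}.\tag{2.6}$$
This condition is void for an open network. For a closed network with one chain, it holds whenever $N^r/r$ has a positive limit. In general, the closed rates $\lambda_c$ form the proportionally fair allocation with weights $b$, and (2.6) asks for strictly positive Lagrange multipliers at the bottlenecks; compare [1, 25].

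Two types of initial condition are treated together. Let either $\ell_r\equiv1$ or $\ell_r=\log r$. In the second case, assume also that
$$\langle|x|^2\log^2(1+|x|),\vartheta_c\rangle<\infty\qquad\text{for all }c.\tag{2.7}$$
Call an itinerary, or a job carrying it, *large* if $|x|>r^{1/4}$. Let $B^r(t)$ be the total size of the large jobs present at time $t$. Assume that the law of $\xi^r(0)$ is absolutely continuous with respect to $\mu^r$, and that
$$\hat Q^r(0)\Rightarrow Q^*(0),\qquad \hat B^r(0)\Rightarrow0\tag{2.8}$$
for some random vector $Q^*(0)$. Finally, assume that for each $\eta>0$ there is $K_0(\eta)>\sum_jq_j^\circ$ with the following property. For each $K\ge K_0(\eta)$ there is $\kappa$ such that, for all large $r$,
$$\mathbf P(\xi^r(0)\in H)\le\eta+e^{\kappa\ell_r}\pi_K^r(H)\qquad\text{for all measurable }H.\tag{2.9}$$
Section 3.1 verifies these conditions for stationary, empty and other initial states. The assumptions made so far are referred to collectively as (A).

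2.4. *Limit theorem.* For $i,j\in\mathcal B$, let $M_{ij}=\langle w_i,\nu_j\rangle$. By (2.1),
$$M_{ij}=\sum_c\lambda_c\int\Big(\sum_{k<k'}v_kv_{k'}1_{\{j_k=j,\,j_{k'}=i\}}+1_{\{i=j\}}\chi_j\sum_{k:\,j_k=j}v_k^2\Big)\vartheta_c(dx),$$
where $\chi_j=1/2$ at symmetric stations and $\chi_j=1$ at exponential stations. Set $h_j=0$ at symmetric stations. Adding the transpose and using $\rho_j=1$ gives
$$\Gamma:=M+M'=\sum_c\lambda_c\langle VV',\vartheta_c\rangle+\operatorname{diag}(h_j).\tag{2.10}$$
Let $\mathbb L=\ker A'$, and let $P$ be the orthogonal projection onto $\mathbb L$. The nondegeneracy condition is

(N) *$y'\Gamma y>0$ for every nonzero $y\in\mathbb L$.*

It holds if the requirements of a job are independent given its route, and each symmetric bottleneck receives, with positive probability, a visit whose requirement is not determined by the route. In that case $\Gamma$ dominates a positive diagonal matrix.

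Under (N), the map $PM$ is invertible on $\mathbb L$. Define
$$R=(PM|_{\mathbb L})^{-1}P,\qquad G=\{q\in\mathbb R_+^{\mathcal B}:A'q=b\}.$$
The matrix $RM$ is the identity on $\mathbb L$, and $R'$ maps into $\mathbb L$. Hence $RMR'=R'$, and so
$$R\Gamma R'=R+R'.\tag{2.11}$$
This matrix is positive definite on $\mathbb L$.

DEFINITION 2.1 (*Limit process*). A *semimartingale reflecting Brownian motion* (SRBM) with data $(G,\theta,R)$ is a continuous adapted process $Q^*$ in $G$, on some filtered probability space, such that
$$Q^*(t)=Q^*(0)+X^*(t)+RY^*(t).$$
Here $X^*$ is a Brownian motion in $\mathbb L$ relative to the filtration, started at zero, with drift $R\theta$ and covariance $R+R'$. The process $Y^*$ is continuous, adapted and nondecreasing, with $Y^*(0)=0$ and $\int_0^\infty Q_j^*\,dY_j^*=0$ for each $j\in\mathcal B$.

Lemma 6.1 shows that the law of $Q^*$ is determined by its initial law. Set $Q_j^*\equiv0$ for $j\notin\mathcal B$.

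THEOREM 2.2. *Suppose that* (A) *and* (N) *hold. Then $Q^*(0)\in G$ almost surely and, as $r\to\infty$,*
$$\big(\hat Q^r,\ \hat W^r,\ (\hat{\mathcal Z}_j^r)_{j\in\mathcal J}\big)\Rightarrow\big(Q^*,\ MQ^*,\ (Q_j^*\nu_j)_{j\in\mathcal J}\big),$$
*where $Q^*$ is the SRBM with data $(G,\theta,R)$ started from $Q^*(0)$.*

**3. Special cases and applications.** This section gives admissible initial conditions, computes the limit in some examples, and shows that (N) is needed. Write
$$m_r=\sum_c\langle|x|^21_{\{|x|>r^{1/4}\}},\vartheta_c\rangle.$$
By (2.3) and (2.7),
$$\ell_r^2m_r\to0.\tag{3.1}$$

3.1. *Initial conditions.* In each example below, the marks are drawn from $\mu^r$ given the number of jobs of each chain at each station. Their conditional law gives $\mathbf E[B^r(0)\mid |\xi^r(0)|]\le Cm_r|\xi^r(0)|$, so the second part of (2.8) holds.

Consider first an open network with all $\theta_j<0$. For large $r$, the measure $\mu^r$ is finite, and its normalization is stationary. Under this law, $\hat Q^r(0)$ converges to a vector of independent exponential variables with rates $-\theta_j$. Condition (2.9) holds with $\kappa=0$, so second moments suffice.

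Similarly, the product form stationary law of a closed network equals $\pi_K^r$ for large $K$. The theorem then applies with $\ell_r\equiv1$ along any subsequence on which the tight sequence $\hat Q^r(0)$ converges.

Queue lengths can also be prescribed. Let $p_{jc}^r=\lambda_c^r\langle V_j,\vartheta_c\rangle/\rho_j^r$. Consider arrays $(q_{jc}^r:j\in\mathcal B,c\in\mathcal C)$ of nonnegative integers with row sums $q_j^r$. Call such a sequence *balanced with limit $q$* if $q_j^r/r\to q_j$, if $\sum_jq_{jc}^r=N_c^r$ for closed $c$, if $q_{jc}^r=0$ whenever $p_{jc}^r=0$, and if
$$|q_{jc}^r-p_{jc}^rq_j^r|\le C\sqrt{q_j^r}.$$
Let $O^r$ be the set of configurations with these occupancy numbers and no jobs outside $\mathcal B$. By (4.1) and Lemma 4.1 below, $\mu^r$ conditioned on $O^r$ satisfies (2.9) with $\ell_r=\log r$, and every $q\in G$ occurs as a limit. In particular, under (2.7) the theorem applies to an open network started empty, whatever the signs of the $\theta_j$.

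3.2. *Examples.* For an open network, $G$ is the orthant and $R=M^{-1}$. The covariance $R+R'$ satisfies the skew symmetry condition of [14].

For a single symmetric queue with service time $v$, one has $M=\lambda\mathbf E[v^2]/2$. The limit has drift $\theta/M$ and variance $2/M$ for every symmetric discipline. For PS, this agrees with [20].

For two symmetric stations in series with $\lambda=1$ and requirements $v_1,v_2$ of mean one,
$$M=\begin{pmatrix}\mathbf E[v_1^2]/2&0\\ \mathbf E[v_1v_2]&\mathbf E[v_2^2]/2\end{pmatrix}.$$
Thus dependence between the requirements changes the direction of reflection, even though it leaves the stationary queue lengths unchanged.

For a closed network with one chain, $G$ is a simplex. With several chains, $G$ need not be simple. Let one closed chain cycle through stations $1,2,5$ and another through stations $3,4,5$, each with $r$ jobs. Suppose that all stations are single server exponential FIFO, with mean service time $1/2$ at station 5 and $1$ elsewhere. Then
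$$G=\{q\ge0:\ q_1+q_2+q_5/2=1=q_3+q_4+q_5/2\}.$$
This is a three-dimensional pyramid with four faces meeting at its apex.

3.3. *Sojourn times.* Suppose that (A) and (N) hold and that every station is PS. Fix $T$ and a bound on $|x|$. Uniformly over itineraries $x$ within this bound that start at times $r^2t\le r^2T$, the time needed to finish $x$ is
$$r\,V(x)'\hat Q^r(t)+o(r)$$
in probability. Indeed, one unit of service at station $j$ takes time $Q_j^r/(s_j^r\varphi_j(Q_j^r))$, so the itinerary lasts $O(r)$. By Theorem 2.2, the scaled queue lengths change by $o(1)$ in that time, and they vanish outside $\mathcal B$. This extends the PS snapshot principle of [11] to these networks.

3.4. *A degenerate network.* Take two symmetric single server stations with $s_j^r=1+1/r$, and two open chains of rate $1/2$. One chain visits the stations in the order $1,2$ and the other in the order $2,1$. All requirements equal one. Then every entry of $M$ is $1/2$, so (N) fails. Start the network in equilibrium.

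The sequence $\hat Q^r$ has no tight subsequence. Otherwise it would have a continuous limit point $Q$, because its jumps vanish. Theorem 5.3 does not use (N), and it shows that both scaled workloads converge to $W=(Q_1+Q_2)/2$. The two workloads have the same input. By (6.1),
$$W=W(0)+X+Y_1=W(0)+X+Y_2,$$
where $X$ is a Brownian motion with drift $-1$. Hence $Y_1=Y_2$, and this process increases only when $Q_1=Q_2=0$. So $W$ is a stationary reflected Brownian motion on $\mathbb R_+$, and $W(0)$ is exponential. But $2W(0)$ is a sum of two independent exponential variables, a contradiction.

**4. Estimates in equilibrium.** Throughout this section, suppose that (A) holds and fix $K>\sum_jq_j^\circ$. The *blocked network* is obtained by rejecting external arrivals that find $\lfloor Kr\rfloor$ jobs in the network. Rejected arrivals are not events and draw no itinerary. Let $\mathbf P_\pi$ be the law of the blocked network started from $\pi_K^r$.

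4.1. *Preliminary bounds.* The $\mu^r$-mass of a given vector of queue lengths is the product over $j$ of the weights $\prod_{i\le q_j}\rho_j^r/(s_j^r\varphi_j(i))$. Given the queue lengths, the marks are independent with laws $\nu_j^r/\rho_j^r$.

For $j\in\mathcal B$ and $q_j\le Kr$, the weight lies between two positive constants, by (2.4). For $j\notin\mathcal B$, it is at most $C\varrho^{q_j}$ for some $\varrho<1$, by (2.5). Therefore, for large $r$,
$$\mu^r(|\xi|\le Kr)\le r^C,\qquad\mu^r(|\xi|\le Kr,\ q_j(\xi)>\varepsilon r)\le r^C\varrho^{\varepsilon r}\quad(j\notin\mathcal B).\tag{4.1}$$

LEMMA 4.1. *Every $q\in G$ is the limit of a balanced sequence. For each balanced sequence, $\mu^r(O^r)\ge r^{-C}$ for large $r$. In particular, $\mu^r(\mathcal X_K^r)\ge r^{-C}$ for large $r$.*

PROOF. The map $A'$ is onto, and $q$ is a limit of strictly positive points of $G$. So there are real vectors $y^r$ with $A'y^r=N^r$, $y^r/r\to q$ and $\min_jy_j^r\to\infty$. Round each number $\lambda_c^r\langle V_j,\vartheta_c\rangle y_j^r$ up or down, preserving the column sums of the closed chains. The resulting arrays are balanced.

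Up to a factor bounded below, $\mu^r(O^r)$ is a product of multinomial probabilities. A multinomial vector with $q\ge1$ trials and cell probabilities $p_c$ takes the value $(q_c)$ with probability at least
$$(q+1)^{-|\mathcal C|}\exp\Big(-\sum_{c:\,p_c>0}\frac{(q_c-p_cq)^2}{p_cq}\Big).$$
This is the usual lower bound for a type class, with relative entropy bounded by the chi-square divergence. For balanced arrays the exponent is bounded, which proves the second claim. The third follows by taking $q=q^\circ$. □

4.2. *Time reversal.* The next result is a form of the classical reversal theorem for product form networks [2, 17]. A proof is included because it is needed for general itineraries and with the marks retained.

The reversal $\tilde x$ of an itinerary lists its visits in the opposite order. The reversal of $(x,k,a)$ is $(\tilde x,n+1-k,v_k-a)$ at a symmetric station and $(\tilde x,n+1-k,0)$ at an exponential station. The *reversed network* is the blocked network with reversed itinerary laws and with $\gamma_j$ and $\beta_j$ interchanged. Its measure $\tilde\pi$ is the image of $\pi=\pi_K^r$ under reversal of marks. A path records configurations and events. It is reversed by running time backward and reversing all marks.

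The *background* of an event is the configuration at that instant with the moving job removed.

PROPOSITION 4.2. *The following hold under $\mathbf P_\pi$, for each $t>0$.*

(i) *Almost surely, events occur one at a time and do not accumulate. The configuration process is stationary.*

(ii) *The reversed path on $[0,t]$ has the law of the reversed network started from $\tilde\pi$.*

(iii) *The expected number of events in $[0,t]$ with background in $H$ is at most $Ct\,\mu^r(H\cap\{|\xi|\le Kr\})/\mu^r(\mathcal X_K^r)$.*

PROOF. Describe an event by $\mathsf e=(\zeta,c,x,k,l,l')$. Here $\zeta$ is the background, and the moving job has chain $c$ and itinerary $x$. It leaves position $l$ at the end of visit $k$ and enters position $l'$ for visit $k+1$. Define
$$F(d\mathsf e)=\frac{\mu(d\zeta)}{\mu(\mathcal X_K)}\,\lambda_c^r\vartheta_c(dx)\,\gamma_{j_k}\big(l,q_{j_k}(\zeta)+1\big)\,\beta_{j_{k+1}}\big(l',q_{j_{k+1}}(\zeta)+1\big),\tag{4.2}$$
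restricted to those $\zeta$ that lie in $\mathcal X_K$ once the moving job is added. For an external arrival, omit the factor $\gamma$. For a departure from the network, omit the factor $\beta$. When a closed job finishes $x$, include its new itinerary $x'$ in $\mathsf e$, multiply by $\vartheta_c(dx')$, and let $j_{k+1}$ be the first station of $x'$. Summing over $k,l,l'$ gives
$$F(\zeta\in H)\le\sum_c\lambda_c^r\langle n+1,\vartheta_c\rangle\,\frac{\mu(H\cap\{|\xi|\le Kr\})}{\mu(\mathcal X_K)}.\tag{4.3}$$
In particular, $F$ is finite.

Let $\psi(\xi)$ be the total rate of accepted arrivals and exponential completions in $\xi$. It depends only on the queue lengths, and it is the same in the reversed network. A path on $[0,h]$ with exactly one event is determined by the event $\mathsf e$ and its time $u$. The restriction of $\mathbf P_\pi$ to these paths is
$$du\,F(d\mathsf e)\exp\Big(-\int_0^h\psi(\xi(s))\,ds\Big)1_{\mathcal A}(u,\mathsf e).\tag{4.4}$$
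Here $\mathcal A$ requires that, when the path is continued from $u$ backward to $0$ and forward to $h$, no attained service at a symmetric station leaves its interval $[0,v_k]$.

To verify (4.4), suppose that the moving job leaves position $l$ of a symmetric station $j$ holding $q$ jobs. Relative to its background, it contributes the factor $\lambda_c^r\vartheta_c(dx)\,da/(s_j\varphi_j(q))$ to $\mu$. Its attained service grows at speed $s_j\varphi_j(q)\gamma_j(l,q)$. Changing variables from its initial attained service to $u$ gives $\lambda_c^r\vartheta_c(dx)\gamma_j(l,q)\,du$. The other attained services are translated, which preserves Lebesgue measure.

At an exponential station, the job contributes $\lambda_c^r\vartheta_c(dx)h_j/(s_j\varphi_j(q))$, and its completion rate is $s_j\varphi_j(q)\gamma_j(l,q)/h_j$. The product is the same as before. An external arrival has intensity $\lambda_c^r\vartheta_c(dx)$, and insertion supplies the factor $\beta$. This proves (4.4).

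Reversal carries (4.2) to the corresponding measure of the reversed network. It also preserves the last two factors in (4.4), because the speeds at symmetric stations are the same in both networks. Paths without events are translations weighted by $e^{-h\psi}$, and they correspond in the same way.

Let $J_h(\xi,d\omega)$ be the law of the path on $[0,h]$ started from $\xi$, restricted to paths with at most one event. Define $\tilde J_h$ likewise for the reversed network. It has been shown that
$$\pi(d\xi)J_h(\xi,d\omega)\ \text{ is the reversal of }\ \tilde\pi(d\xi)\tilde J_h(\xi,d\omega).\tag{4.5}$$
In particular, the terminal marginal of the first measure is at most $\pi$.

The mass omitted by $J_h$ is $o(h)$ under $\pi$. Indeed, the first event is almost surely not a tie, since attained services have densities. By the computation above, its time and description have a law bounded by $du\,F(d\mathsf e)$. For $F$-almost every $\mathsf e$, the next event comes after a strictly positive time. Dominated convergence gives the claim.

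Now divide $[0,t]$ into $2^i$ cells of length $h$. Iterating (4.5) shows that the forward and reversed laws correspond on paths with at most one event per cell. The omitted mass is at most $2^io(h)$, which tends to zero as $i\to\infty$. This proves (i) and (ii). For (iii), count only the first event in each cell, use stationarity and (4.3), and apply Fatou's lemma. □

4.3. *Concentration.* Fix $T,\varepsilon>0$. Let $g^r$ be functions of the mark that are 1-Lipschitz in $a$ and satisfy $|g^r|\le r^{1/4}$.

LEMMA 4.3. *For all large $r$ and all $j\in\mathcal J$,*
$$\mathbf P_\pi\Big(\sup_{t\le r^2T}\big|\langle g^r,\mathcal Z_j^r(t)\rangle-Q_j^r(t)\langle g^r,\nu_j^r\rangle/\rho_j^r\big|>\varepsilon r\Big)\le e^{-r^{1/3}}.$$
*For $j\notin\mathcal B$, the same bound holds for $\mathbf P_\pi(\sup_{t\le r^2T}Q_j^r(t)>\varepsilon r)$.*

PROOF. Let $\Phi(\xi)$ be the expression inside the absolute value, viewed as a function of the configuration. Let $H=\{|\Phi|>\varepsilon r/2\}$. Hoeffding's inequality, applied given the queue lengths, and (4.1) yield
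$$\mu^r(H\cap\{|\xi|\le Kr\})\le2r^C\exp\big(-\varepsilon^2r^{1/2}/(8K)\big).$$
Adding one job changes $\Phi$ by at most $2r^{1/4}$. Between events, $\Phi$ changes at speed at most $Cr$, by (2.3). So if $|\Phi|$ exceeds $\varepsilon r$ before time $r^2T$, then $H$ contains either the background of an event or the configuration at a time in $r^{-1}\mathbb Z$.

By Proposition 4.2, this has probability at most $Cr^3\mu^r(H\cap\{|\xi|\le Kr\})/\mu^r(\mathcal X_K^r)$. Lemma 4.1 gives the first bound. For the second, take $H=\{q_j>\varepsilon r/2\}$ and use (4.1). □

**5. State space collapse.** This section transfers the equilibrium estimates to the given initial law. Suppose that (A) holds, and fix $T,\eta>0$ and $K\ge K_0(\eta)$.

Construct the blocked and original networks from the same primitives and initial state. If $|\xi^r(0)|\le Kr$, they agree up to and including the first time the population reaches $\lfloor Kr\rfloor$. With Proposition 4.2 and absolute continuity of the initial law, this also shows that the original network is well defined.

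Let $\Upsilon^r$ be sets of paths with $\mathbf P_\pi(\Upsilon^r)\le Ce^{-\omega_r\ell_r}$, where $\omega_r\to\infty$. Inequality (2.9) extends from indicators to functions with values in $[0,1]$. Applying it to the conditional probability given $\xi^r(0)$ yields
$$\limsup_{r\to\infty}\mathbf P\big(|\xi^r(0)|>Kr\text{ or the blocked path lies in }\Upsilon^r\big)\le\eta.\tag{5.1}$$
Statements about the blocked network below are made on the event $|\xi^r(0)|\le Kr$.

5.1. *Number of itineraries.* Let $S_j^r(t)=s_j^r\int_0^t\varphi_j(Q_j^r(u))\,du$ be the cumulative effort of station $j$. At an exponential station, represent the number of completed visits as $\Pi_j(S_j^r(t)/h_j)$, where $\Pi_j$ is an independent unit rate Poisson process.

LEMMA 5.1. *There is a constant $L$, not depending on $K$ or $T$, such that in both the original and blocked networks,*
$$\sup_{0\le s\le t\le T}\big(\bar E_c^r(t)-\bar E_c^r(s)-L(t-s)\big)^+\Rightarrow0\qquad\text{for all }c.$$

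PROOF. For open chains, this is the law of large numbers for the arrival process. For a closed chain, use (2.6) to choose $j\in\mathcal B$ with $\alpha=\langle V_j\wedge1,\vartheta_c\rangle>0$.

All but at most $N_c^r$ of the itineraries started in $(r^2s,r^2t]$ are finished by time $r^2t$. The sum of $V_j$ over those finished is at most the increment of $S_j^r$ if $j$ is symmetric, and at most the increment of $h_j\Pi_j(S_j^r/h_j)$ if $j$ is exponential. For large $r$, the rate of increase of $S_j^r$ is at most 2. Therefore, uniformly in $s\le t\le T$ and in probability,
$$\sum_{E_c^r(r^2s)<i\le E_c^r(r^2t)}\big(V_j(x_{c,i})\wedge1\big)\le2r^2(t-s)+o(r^2).$$
Taking $s=0$ shows that $\bar E_c^r(T)$ is bounded in probability. The functional law of large numbers then proves the claim for any $L\ge2/\alpha$. □

5.2. *Large jobs.* Fix $\varepsilon>0$.

LEMMA 5.2. *In the blocked network, $\limsup_{r\to\infty}\mathbf P(\sup_{t\le T}\hat B^r(t)>\varepsilon)\le\eta$.*

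PROOF. Let $L_1=LT+2$. The population of each chain is at most $Kr$, so $|E_c-D_c|\le Kr$. By Lemma 5.1, with probability tending to one,
$$E_c(r^2T)\vee D_c(r^2T)\le L_1r^2\qquad\text{for all }c.\tag{5.2}$$
Define
$$\varepsilon_r=(\ell_r^2m_r)^{1/4}+r^{-1},\qquad y_r=\varepsilon_rr/\ell_r,\qquad f(x)=|x|1_{\{r^{1/4}<|x|\le y_r\}},$$
and let $f_c=\langle f,\vartheta_c\rangle$. By (3.1), $\varepsilon_r\to0$ and $f_c\to0$.

The probability that one of the first $L_1r^2$ itineraries of some chain is large and has size above $y_r$ is at most $L_1r^2m_r/y_r^2\le L_1\varepsilon_r^2$. Outside this event and on (5.2), for $t\le r^2T$,
$$B(t)\le B(0)+\sum_c\Big[\sum_{\text{started in }(0,t]}(f-f_c)-\sum_{\text{finished in }(0,t]}(f-f_c)+f_c\big(E_c(t)-D_c(t)\big)\Big],\tag{5.3}$$
where the inner sums run over itineraries of chain $c$.

The term $B(0)$ is $o(r)$ in probability by (2.8), and the last term is $o(r)$. The sum over started itineraries is a centered random walk with at most $L_1r^2$ steps, each of variance at most $m_r$. By Kolmogorov's inequality, its maximum absolute value is $o(r)$ in probability.

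For the remaining sum, list the itineraries of chain $c$ finished in $(0,r^2T]$ from last to first. The sum over those finished in $(0,t]$ is a difference of two partial sums of this list. Let $\delta=\varepsilon/(4|\mathcal C|)$. Let $\Upsilon^r$ be the event that, for some chain, a partial sum of $f-f_c$ over at most $L_1r^2$ terms of the list exceeds $\delta r$ in absolute value.

By Proposition 4.2(ii), under $\mathbf P_\pi$ the list, with each itinerary reversed, has the law of the itineraries started in the reversed network. It is therefore an initial segment of an i.i.d. sequence. Since reversal preserves size, the maximal form of Bernstein's inequality gives
$$\mathbf P_\pi(\Upsilon^r)\le2|\mathcal C|\exp\Big(-\frac{\delta^2r^2}{2L_1r^2m_r+2y_r\delta r/3}\Big)=2|\mathcal C|\exp\Big(-\frac{\delta^2\ell_r}{2L_1\ell_rm_r+2\delta\varepsilon_r/3}\Big).$$
The last denominator tends to zero by (3.1), so (5.1) applies. Outside $\Upsilon^r$ and on (5.2), the finished itineraries contribute at most $\varepsilon r/2$ to (5.3). □

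5.3. *Collapse before the population bound is reached.* Let $\mathcal G$ be a finite set of bounded functions of the mark that are 1-Lipschitz in $a$. For the original network, define
$$\Delta^r(t)=\sum_{j\notin\mathcal B}\hat Q_j^r(t)+\|A'\hat Q^r(t)-b\|+\|\hat W^r(t)-M\hat Q^r(t)\|+\sum_{g\in\mathcal G}\sum_{j\in\mathcal B}\big|\langle g,\hat{\mathcal Z}_j^r(t)\rangle-\hat Q_j^r(t)\langle g,\nu_j\rangle\big|$$
and
$$\tau_K^r=T\wedge\inf\{t:|\xi^r(r^2t)|\ge\lfloor Kr\rfloor\}.$$

THEOREM 5.3. *For every $\varepsilon>0$, $\ \limsup_{r\to\infty}\mathbf P(\sup_{t\le\tau_K^r}\Delta^r(t)>\varepsilon)\le2\eta$.*

PROOF. It suffices to work with the blocked network on $[0,r^2T]$. Apply Lemma 4.3 to the functions in $\mathcal G$, to the indicators of the chains, and to the functions $w_i1_{\{|x|\le r^{1/4}\}}$. By (5.1), for any fixed tolerance, all its estimates hold outside an event of asymptotic probability at most $\eta$.

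This controls the first and last terms of $\Delta^r$, since $\hat Q_j^r\le K$ and $\langle g,\nu_j^r\rangle/\rho_j^r\to\langle g,\nu_j\rangle$ for $j\in\mathcal B$. It also controls the second term. Indeed, $\nu_j$ gives mass $A_{jc}$ to a closed chain $c$, and that chain has $N_c^r=rb_c+o(r)$ jobs.

For the third term, dominated convergence gives
$$\langle w_i1_{\{|x|\le r^{1/4}\}},\nu_j^r\rangle/\rho_j^r\to M_{ij},\qquad j\in\mathcal B,$$
and these quantities are bounded for $j\notin\mathcal B$. So the jobs that are not large contribute $(M\hat Q^r)_i$ to $\hat W_i^r$, up to an arbitrarily small error. The large jobs contribute at most $\hat B^r$, which is controlled by Lemma 5.2. □

**6. Diffusion limit.** It remains to remove the stopping time and identify the limit. Suppose that (A) holds throughout this section. Condition (N) is also assumed, except in Section 6.2.

6.1. *Uniqueness of the limit process.* The following result is Theorem 1.3 of [8]. Consider a minimally described convex polyhedron with nonempty interior, inward normals $n_i$, and constant reflection vectors $d_i$. For a boundary point $q$, let $I(q)$ index the faces containing $q$. Suppose that, for every such $q$, both the matrix $(n_i'd_j)_{i,j\in I(q)}$ and its transpose map some strictly positive vector to a strictly positive vector. Then for every drift, nondegenerate covariance and starting point, an SRBM with these reflection vectors exists and is unique in law.

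LEMMA 6.1. *For each initial law on $G$, an SRBM with data $(G,\theta,R)$ exists and is unique in law.*

PROOF. If $\mathbb L=\{0\}$, then $G$ is a point. Otherwise, $G$ has nonempty interior in $q^\circ+\mathbb L$. Choose $I\subset\mathcal B$ so that the constraints $q_i\ge0$, $i\in I$, describe it minimally. Take $n_i=Pe_i$ and $d_i=Re_i$, so that $n_i'd_j=R_{ij}$.

Let $q$ be a boundary point, and let $y\ge0$ be nonzero and supported on $I(q)$. Then $(Py)'(q^\circ-q)=y'q^\circ>0$. Hence $Py\ne0$, and $y'Ry>0$ by (2.11). By Ville's theorem of the alternative, a square matrix $\Lambda$ that maps no positive vector to a positive vector satisfies $\Lambda'y\le0$ for some nonzero $y\ge0$. This would give $y'\Lambda y\le0$. So the hypotheses of [8] hold.

Definition 2.1 also permits pushing at the redundant constraints $j\notin I$. By the affine Farkas lemma,
$$q_j=a_{j0}+\sum_{i\in I}a_{ji}q_i\qquad\text{on }q^\circ+\mathbb L,$$
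with nonnegative coefficients. Thus $Re_j=\sum_ia_{ji}Re_i$. Moreover, on $G$ the equality $q_j=0$ forces $q_i=0$ whenever $a_{ji}>0$. Replacing $Y_i^*$ by $Y_i^*+\sum_{j\notin I}a_{ji}Y_j^*$ therefore gives an SRBM in the sense of [8]. A random initial state is handled by conditioning. □

6.2. *Dynamic equation.* For $j\in\mathcal B$, let $Y_j^r(t)=s_j^rt-S_j^r(t)$. By (2.4), this process is continuous and nondecreasing, and it increases only when $Q_j^r$ is below a fixed constant. Let $\Xi_j^r=h_j\Pi_j(S_j^r/h_j)-S_j^r$ at exponential stations, and let $\Xi_j^r=0$ otherwise.

The workload rises by $V(x)$ when an itinerary $x$ starts, and service removes the amount $S^r+\Xi^r$. Centering these terms gives
$$W^r(t)=W^r(0)+U^r(t)+(\rho^r-s^r)t+Y^r(t)+\sum_{c\text{ closed}}u_c\big(E_c^r(t)-\lambda_ct\big),\tag{6.1}$$
where
$$U^r(t)=\sum_c\sum_{i\le E_c^r(t)}\big(V(x_{c,i})-u_c\big)+\sum_{c\text{ open}}u_c\big(E_c^r(t)-\lambda_c^rt\big)-\Xi^r(t).\tag{6.2}$$
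Set $\hat X^r(t)=\hat U^r(t)+r(\rho^r-s^r)t$. Since $Pu_c=0$ for closed $c$,
$$P\big(\hat W^r(t)-\hat W^r(0)\big)=P\hat X^r(t)+P\hat Y^r(t).\tag{6.3}$$

The terms of $\hat U^r$ are processes satisfying Donsker's theorem, composed with the time changes $\bar E_c^r$ and $r^{-2}S_j^r(r^2\cdot)$. These time changes are asymptotically Lipschitz, by Lemma 5.1 and (2.4). Hence $\hat U^r$ and $\hat X^r$ are C-tight.

6.3. *Oscillation bound.* General oscillation inequalities for reflection problems are given in [8, 16]. In the present setting, (N) permits a short direct proof of the version needed.

LEMMA 6.2. *For each $\varepsilon>0$ there is $\delta>0$ with the following property. Let $z:[s,t]\to\mathbb R_+^{\mathcal B}$ be measurable, and let $y$ be continuous and nondecreasing. Suppose that $\int_s^t1_{\{z_j>\delta\}}\,dy_j=0$ for each $j$, and that for all $u\in[s,t]$,*
$$\|A'z(u)-b\|\le\delta,\qquad\big\|PM(z(u)-z(s))-P(y(u)-y(s))\big\|\le\delta.$$
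*Then $\|z(u)-z(s)\|\vee\|y(u)-y(s)\|\le\varepsilon$ for all $u\in[s,t]$.*

PROOF. By the first inequality, $z(u)-z(s)$ is within $C\delta$ of $\mathbb L$. The second then gives
$$\big\|z(u)-z(s)-R(y(u)-y(s))\big\|\le C\delta.\tag{6.4}$$
So it suffices to show that the total increment of $\sum_jy_j$ tends to zero with $\delta$, uniformly over all such pairs.

Suppose not. Then there are $\varepsilon_0>0$, $\delta_i\to0$ and pairs $(z^i,y^i)$ for which this increment exceeds $\varepsilon_0$. Parametrize each pair by the increment $u\in[0,\varepsilon_0]$, evaluating it at the first time that this increment is reached. Normalize so that $y^i(0)=0$.

The functions $y^i$ are now Lipschitz, with $\sum_jy_j^i(u)=u$. Along a subsequence, $y^i\to y$ uniformly and $z^i(0)\to z^0\in[0,\infty]^{\mathcal B}$. By (6.4), $z^i\to z:=z^0+Ry$, uniformly in the finite coordinates. Since (6.4) holds at all the original times, $y_j$ is constant near every $u$ at which $z_j(u)>0$.

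Choose $u\in(0,\varepsilon_0)$ at which $y$ has a derivative $v$. Then $v\ge0$ and $\sum_jv_j=1$. If $v_j>0$, then $z_j(u)=0$ is a minimum of $z_j$, so $(Rv)_j=0$. Hence $v'Rv=0$. By (2.11), $Pv=0$, that is, $v=Ap$ for some vector $p$. It follows that
$$v'\big(q^\circ-z^i(u)\big)=p'\big(b-A'z^i(u)\big)\to0.$$
However, $v'z^i(u)\to0$ and $v'q^\circ>0$, a contradiction. □

6.4. *Tightness and identification.* The oscillation bound shows that the population limit is not reached when $K$ is large.

PROPOSITION 6.3. *The sequence $(\hat Q^r,\hat Y^r)$ is C-tight, and $\sup_{t\le T}\Delta^r(t)\Rightarrow0$ for every $T$ and $\mathcal G$.*

PROOF. Fix $T>0$ and $\varepsilon,\eta\in(0,1)$, and take $\delta$ from Lemma 6.2. By Section 6.2 and (2.8), there are $h>0$ and $K_1$ such that the following event has asymptotic probability at least $1-\eta$: the oscillation of $\hat X^r$ is at most $\delta/2$ on every subinterval of $[0,T]$ of length at most $h$, and $\|\hat Q^r(0)\|\le K_1$. These choices do not involve $K$.

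Now choose $K\ge K_0(\eta)$ with $K>|\mathcal J|(K_1+T/h+3)$. Let $0<\delta'<\min(\varepsilon,\delta/4)$. By Theorem 5.3, with asymptotic probability at least $1-3\eta$, the event above holds and $\Delta^r\le\delta'$ on $[0,\tau_K^r]$.

On this event, for large $r$, equation (6.3) shows that $(\hat Q^r,\hat Y^r)$ satisfies the hypotheses of Lemma 6.2 on every subinterval of $[0,\tau_K^r]$ of length at most $h$. Adding the resulting bounds gives
$$r^{-1}|\xi^r(r^2\tau_K^r)|\le|\mathcal J|(K_1+T/h+1)<r^{-1}\lfloor Kr\rfloor.$$
Therefore $\tau_K^r=T$. On the same event, $\Delta^r\le\varepsilon$ throughout $[0,T]$, and $\hat Q^r$ and $\hat Y^r$ oscillate by at most $2\varepsilon$ on intervals of length $h$. Since $\varepsilon$ and $\eta$ are arbitrary, both claims follow. □

PROOF OF THEOREM 2.2. By Proposition 6.3 and Section 6.2, the processes $\hat W^r$, $\hat Y^r$ and $\hat U^r$ are bounded in probability on compact intervals. Evaluate (6.1) at time $r^2t$ and divide by $r^2$. This gives
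$$\sum_{c\text{ closed}}u_c\big(\bar E_c^r(t)-\lambda_ct\big)\Rightarrow0$$
uniformly on compact intervals. By (2.6), $\bar E_c^r(t)\Rightarrow\lambda_ct$ for each closed chain. The same holds for open chains. Also, $r^{-2}S_j^r(r^2t)\Rightarrow t$ for $j\in\mathcal B$.

The primitives in (6.2) are independent. Donsker's theorem and the random time change theorem therefore show that $\hat U^r$ converges to a driftless Brownian motion with covariance
$$\sum_c\lambda_c\big(\langle VV',\vartheta_c\rangle-u_cu_c'\big)+\sum_{c\text{ open}}\lambda_cu_cu_c'+\operatorname{diag}(h_j)=\Gamma-\sum_{c\text{ closed}}\lambda_cu_cu_c'.\tag{6.5}$$

Let $(Q,Y,U)$ be a limit point of $(\hat Q^r,\hat Y^r,\hat U^r)$. By Proposition 6.3, $Q$ takes values in $G$. Passing to the limit in (6.3) and applying $R$ yields
$$Q(t)=Q(0)+R\big(U(t)+\theta t\big)+RY(t).$$
For each $T$, the integral $\int_0^T\hat Q_j^r\,d\hat Y_j^r$ is at most $C\hat Y_j^r(T)/r$. Locally uniform convergence and monotonicity of $\hat Y_j^r$ then give $\int_0^\infty Q_j\,dY_j=0$.

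It remains to check that $U$ is a Brownian motion relative to the filtration generated by $(Q,Y,U)$. Fix $T$, and truncate the closed chain sums in (6.2) at $i\le(LT+1)r^2$. By Lemma 5.1, this leaves $\hat U^r$ unchanged on $[0,T]$ with probability tending to one.

The truncated process is a martingale in the filtration of the network. Indeed, its open chain terms are compensated compound Poisson processes, and each $\Xi_j^r$ is a multiple of a compensated counting process. Each closed chain summand is centered and independent of its starting time and of the preceding history. The scaled martingales are bounded in $L^2$ on $[0,T]$, and $\hat Q^r$ and $\hat Y^r$ are adapted. The martingale property therefore passes to the limit. Since $U$ has the quadratic variation prescribed by (6.5), Lévy's characterization proves the claim.

For closed $c$, one has $Ru_c=0$. So by (6.5) and (2.11), $RU$ has covariance $R+R'$. Thus $Q$ satisfies Definition 2.1, and Lemma 6.1 gives $\hat Q^r\Rightarrow Q^*$.

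Finally, the marks form a separable metric space, with the Euclidean metric in $(v_1,\dots,v_n,a)$ for each chain, route and visit index. Weak convergence of finite measures on this space is determined by a countable family of bounded 1-Lipschitz functions. Apply Proposition 6.3 to finite subsets of this family. It follows that $\hat{\mathcal Z}_j^r$ and $\hat Q_j^r\nu_j$ are asymptotically uniformly close on compact intervals, in a metric for the weak topology. The same proposition shows that $\hat W^r-M\hat Q^r$ and the scaled queue lengths outside $\mathcal B$ vanish. The continuous mapping theorem now gives the joint convergence. □
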